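\documentclass[twoside,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}
\begin{center}
\textbf{\Large Complete $K$-contact metrics as Ricci solitons\\
and a characterization of the Heisenberg group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract: }We establish the following. (i) A complete $K$-contact Ricci soliton of dimension $2n+1$ is either compact Sasakian Einstein, or expanding with soliton constant $\lambda\geq 2n+4$. Equality characterizes the Heisenberg group, which is therefore the only complete non-Einstein Sasakian Ricci soliton. (ii) A compact $K$-contact Ricci almost soliton is Sasakian Einstein. (iii) The homogeneous non-Einstein $K$-contact Ricci solitons are nilsolitons. Non-Sasakian ones exist in every odd dimension $\geq 5$, and there are families of them with arbitrarily many parameters.

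\section{Introduction}
A Riemannian metric $g$ on a connected manifold $M$ is called a Ricci soliton if
\begin{equation}\label{sol}
\Lie_V g+2Ric+2\lambda g=0
\end{equation}
for a vector field $V$ and a constant $\lambda$, where $\Lie$ is the Lie derivative. The soliton shrinks if $\lambda<0$, is steady if $\lambda=0$, and expands if $\lambda>0$. Such metrics describe the self-similar solutions of the Ricci flow. When $\lambda$ is allowed to be a smooth function, one speaks of a Ricci almost soliton.\\

The study of (\ref{sol}) on $K$-contact manifolds, i.e.\ contact metric manifolds whose Reeb field is Killing, goes back to Sharma \cite{Sharma}, who found that the gradient solitons among them are Einstein. He and Zhu \cite{HZ} obtained this for Sasakian manifolds, and recorded H.-D. Cao's question whether a Sasakian metric can be a non-Einstein shrinking soliton. Sharma and Ghosh \cite{SG} identified the non-Einstein Sasakian solitons of dimension 3 with the Heisenberg metric. In dimension $2n+1$, Ghosh and Sharma \cite{GS14} proved that a non-Einstein Sasakian Ricci soliton satisfies
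\begin{equation}\label{null}
Ric=-2g+2(n+1)\eta\otimes\eta,\qquad \lambda=2n+4,
\end{equation}
and that $V$ is an infinitesimal contact transformation preserving $\varphi$. Their example is the Heisenberg group $\mathcal H^{2n+1}$. They studied the $K$-contact case in \cite{GS12} and \cite{GS21}, and showed in the latter paper that the scalar curvature of a $K$-contact Ricci soliton is constant and obeys sharp bounds.\\

The pointwise identities of a non-Einstein $K$-contact soliton (Lemma 2 below) allow two ranges, $\lambda<-2n$ and $\lambda\geq 2n+4$. This raises three questions. \textit{Does the shrinking range occur? Which manifolds have $\lambda=2n+4$? Can $\lambda$ exceed $2n+4$?} We answer all three for complete metrics. Our main result settles the first two, with no hypothesis on $V$ or on the curvature.

\begin{theorem}
Let $M(\eta,\xi,g,\varphi)$ be a complete $K$-contact manifold of dimension $2n+1$ whose metric is a Ricci soliton. Then either $M$ is compact, Sasakian and Einstein, or all of the following hold.

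(i) The soliton is expanding, with $\lambda\geq 2n+4$.

(ii) $\Lie_V\eta=-(\lambda+2n)\eta$ and $\Lie_V\varphi=Q\varphi-\varphi Q$, where $Q$ is the Ricci operator. The Reeb flow makes $M$ a trivial principal $\mathbb R$-bundle over a complete almost Kaehler manifold.

(iii) These conditions are equivalent: (a) $\lambda=2n+4$, (b) $Q\varphi=\varphi Q$ at one point, (c) $M$ is $\eta$-Einstein, (d) $M$ is Sasakian, (e) $M$ is isomorphic, as a contact metric manifold, to $\mathcal H^{2n+1}$.
\end{theorem}

For Ricci almost solitons with non-constant $\lambda$, it is known that a $K$-contact manifold is a unit sphere if it is compact and $V$ is a gradient or a contact vector field (see \cite{GP} and the references there), or if it is complete, of dimension $>3$, and Sasakian or $\eta$-Einstein \cite{GS21}. In the compact case we remove all these side conditions.

\begin{theorem}
Let $M$ be a complete $K$-contact manifold with at least one bounded Reeb orbit, for instance a compact one. If its metric is a Ricci almost soliton, then $M$ is compact, Sasakian and Einstein. If $\lambda$ is not constant, then $M$ is isometric to the unit sphere.
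\end{theorem}

We now turn to the third question. A left-invariant metric on a simply connected nilpotent Lie group is called a nilsoliton if $Q+\lambda I$ is a derivation of the Lie algebra for some constant $\lambda$.

\begin{theorem}
A non-Einstein $K$-contact Ricci soliton with a transitive isometry group is a nilsoliton with a left-invariant $K$-contact structure. In dimension 5 there are exactly two of them: $\mathcal H^5$, with $\lambda=8$, and a 4-step nilpotent group, with $\lambda=11$.
\end{theorem}

\begin{theorem}
For each $n\geq2$ there is a complete non-Sasakian $K$-contact Ricci soliton of dimension $2n+1$ with $\lambda>2n+4$. For $n=3k$, $k\geq2$, there is a family of them with $3k(k-1)/2$ parameters, in which each isometry class occurs only finitely often.
\end{theorem}

\begin{remark}
Complete shrinking solitons of bounded curvature are gradient (Naber \cite{Naber}). So, under a curvature bound, the shrinking range can be excluded by \cite{Sharma}. No such bound is available in Theorem 1, and we argue instead by comparing the Reeb flow with the diffusion generated by $\Delta-V$.
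\end{remark}

\begin{remark}
Theorem 1 does not extend to all contact metric manifolds. The product $\mathbb R^{n+1}\times S^n(4)$ is a contact metric manifold \cite{Blair}, and for $n\geq2$ it is a complete non-Einstein shrinking soliton. Theorem 4 shows that (\ref{null}) does not extend to $K$-contact manifolds. Part (iii) of Theorem 1 needs completeness, as we explain in Section 4.
\end{remark}

\section{A Short Review Of The Background}

Manifolds are connected throughout. A contact metric structure on $M^{2n+1}$ consists of a contact form $\eta$, its Reeb field $\xi$, a metric $g$ and a $(1,1)$-tensor $\varphi$ with
\begin{equation}\label{cm}
d\eta(X,Y)=g(X,\varphi Y),\qquad \eta=g(\xi,\cdot),\qquad \varphi^2=-I+\eta\otimes\xi .
\end{equation}
Our conventions are those of \cite{Blair}. In particular, $2d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. On a $K$-contact manifold one has
\begin{equation}\label{K}
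\nabla_X\xi=-\varphi X,\qquad Q\xi=2n\xi .
\end{equation}
The tensors $g^T=g-\eta\otimes\eta$ and $\varphi$ then induce an almost Kaehler structure $(g^T,J)$ on the local orbit spaces of $\xi$, and $M$ is Sasakian when this structure is Kaehler. One calls $M$ $\eta$-Einstein if $Ric$ is a pointwise linear combination of $g$ and $\eta\otimes\eta$. Both Sasakian and $\eta$-Einstein manifolds satisfy $Q\varphi=\varphi Q$. A complete Einstein $K$-contact manifold is compact by (\ref{K}) and Myers' theorem, and hence Sasakian by a theorem of Boyer and Galicki \cite{BG}.\\

The Heisenberg group $\mathcal H^{2n+1}$ is $\mathbb R^{2n+1}$ with the Sasakian structure
\[
\eta_0=\tfrac12\Big(dz-\sum y^idx^i\Big),\qquad g_0=\eta_0\otimes\eta_0+\tfrac14\sum\big((dx^i)^2+(dy^i)^2\big).
\]
Its orbit space is the flat $\mathbb C^n$, and it is a Ricci soliton satisfying (\ref{null}).\\

We write $\Delta=\operatorname{div}\nabla$. The scalar curvature $r$ of any Ricci soliton obeys the standard identity (see \cite{Sharma})
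\begin{equation}\label{scal}
Vr=\Delta r+2\lambda r+2|Q|^2 .
\end{equation}

We shall use the Bakry--\'Emery gradient estimate for a drift that need not be a gradient \cite[Chapter 2, in particular Theorem 2.3.1]{Wang}. Let $(M,g)$ be complete, and let $Z$ be a smooth vector field with $Ric(X,X)-g(\nabla_XZ,X)\geq\kappa|X|^2$ for a constant $\kappa$. Then the diffusion generated by $L=\Delta+Z$ does not explode, and its Markov semigroup satisfies
\begin{equation}\label{BE}
|\nabla P_tf|\leq e^{-\kappa t}\sup|\nabla f|,\qquad f\in C_c^\infty(M).
\end{equation}
By non-explosion, $P_tf$ is the only bounded solution of $\partial_tF=LF$ with initial value $f$.\\

Next, consider a left-invariant metric on a simply connected Lie group such that $D=Q+\lambda I$ is a derivation. Then (\ref{sol}) holds, with $V$ the generator of the automorphisms whose differentials are $e^{-tD}$ (Lauret \cite{L01,L11}). If the group is solvable, the metric is called a solvsoliton. The following three facts are needed only for Theorem 3.

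(A) A homogeneous expanding Ricci soliton is isometric to a solvsoliton (B\"ohm and Lafuente \cite[Corollary B]{BL}).

(B) On a solvsoliton with $\lambda>0$, the operator $\ad A$ is normal for each $A$ orthogonal to the nilradical \cite[Theorem 4.8]{L11}.

(C) On a 4-dimensional nilsoliton, the eigenvalues of $D$ are proportional to $(1,1,1,1)$, $(2,2,3,4)$ or $(1,2,3,4)$ \cite{L02}.\\

Finally, the Ricci tensor of a nilpotent metric Lie algebra with orthonormal basis $(e_a)$ is
\begin{equation}\label{nil}
\begin{split}
Ric(X,Y)=&-\tfrac12\sum_a g([X,e_a],[Y,e_a])\\
&+\tfrac14\sum_{a,b}g([e_a,e_b],X)\,g([e_a,e_b],Y).
\end{split}
\end{equation}

\section{Proofs Of Theorems 1, 2 And 3}

We prepare the proof of Theorem 1 with three lemmas. The first two are local.

\begin{lemma}
Let $U$ be a Killing field on a $K$-contact manifold, with $\eta(U)=0$. Then $\varphi U$ is Killing, $[\xi,\varphi U]=-2U$, $QU=2nU$ and $Q\varphi U=2n\varphi U$.
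\end{lemma}

\noindent
\textbf{Proof: }Differentiate $g(U,\xi)=0$ along $X$. As $U$ is Killing, (\ref{K}) gives
\[
0=g(\nabla_XU,\xi)-g(U,\varphi X)=g(\varphi U-\nabla_\xi U,X).
\]
So $\nabla_\xi U=\varphi U$ and $[\xi,U]=2\varphi U$. Thus $\varphi U$ is again a Killing field orthogonal to $\xi$. Since $\Lie_UQ=0$, the Lie derivative of $Q\xi=2n\xi$ along $U$ gives $Q\varphi U=2n\varphi U$. The remaining assertions follow on replacing $U$ by $\varphi U$.\\

The constancy of $r$ in the next lemma, and sharp bounds for it, are due to Ghosh and Sharma \cite{GS21}. We give a short independent proof which also determines the action of $V$ on the structure.

\begin{lemma}
Let a $K$-contact metric be a Ricci soliton, and put $\mu=\lambda+2n$. Then
\begin{gather}
Q\varphi+\varphi Q=(2n-\lambda)\varphi,\qquad r=2n(n+1)-n\lambda,\label{anti}\\
|Q\varphi-\varphi Q|^2=2n\mu(\lambda-2n-4).\label{norm}
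\end{gather}
The metric is Einstein if and only if $\mu=0$. If $\mu\neq0$, then
\begin{equation}\label{act}
[V,\xi]=\mu\xi,\qquad \Lie_V\eta=-\mu\eta,\qquad \Lie_V\varphi=Q\varphi-\varphi Q,
\end{equation}
and every Killing field commutes with $\xi$.
\end{lemma}

\noindent
\textbf{Proof: }Put $D=Q+\lambda I$, so that $\Lie_Vg=-2g(D\cdot,\cdot)$ and $D\xi=\mu\xi$. Since $\xi$ preserves $g$ and $D$, we have
\[
\Lie_{[V,\xi]}g=\Lie_V\Lie_\xi g-\Lie_\xi\Lie_Vg=0.
\]
Also $-2\mu=(\Lie_Vg)(\xi,\xi)=-2\eta([V,\xi])$. Hence $U=[V,\xi]-\mu\xi$ is a Killing field orthogonal to $\xi$. By Lemma 1, the field $W=V-\frac12\varphi U$ also solves (\ref{sol}), and $[W,\xi]=\mu\xi$. It follows that
\[
\Lie_W\eta=(\Lie_Wg)(\xi,\cdot)+\mu\eta=-\mu\eta,\qquad \Lie_Wd\eta=-\mu\,d\eta .
\]
The first equation of (\ref{cm}) now gives $\Lie_W\varphi=2D\varphi-\mu\varphi$. As $\Lie_W(\eta\otimes\xi)=0$, the last equation of (\ref{cm}) shows that $\Lie_W\varphi$ anticommutes with $\varphi$. That is, $(D\varphi+\varphi D-\mu\varphi)\varphi=0$. The operator in parentheses also annihilates $\xi$. Therefore
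\begin{equation}\label{D}
D\varphi+\varphi D=\mu\varphi,\qquad \Lie_W\varphi=D\varphi-\varphi D=Q\varphi-\varphi Q .
\end{equation}
This proves the first part of (\ref{anti}).

The symmetric operator $S=D-\frac\mu2(I+\eta\otimes\xi)$ annihilates $\xi$ and anticommutes with $\varphi$, so it is trace-free. Thus
\[
\tr D=(n+1)\mu,\qquad |D|^2=\tfrac{n+2}{2}\mu^2+|S|^2 .
\]
The first of these gives the value of $r$. As $r$ is constant, (\ref{scal}) becomes $|D|^2=\lambda\tr D$, whence $|S|^2=\frac n2\mu(\lambda-2n-4)$. Since $Q\varphi-\varphi Q=2S\varphi$, we obtain (\ref{norm}).

If $\mu=0$, then $S=0$ and $D=0$, so $g$ is Einstein. Conversely, an Einstein $K$-contact metric has $Q=2nI$, and (\ref{anti}) gives $\mu=0$.

Suppose $\mu\neq0$. By Lemma 1, $DU=\mu U$ and $D\varphi U=\mu\varphi U$. Applying the first equation of (\ref{D}) to $U$, we find $2\mu\varphi U=\mu\varphi U$. So $U=0$ and $W=V$, which proves (\ref{act}). If $Y$ is Killing, then $V+Y$ solves (\ref{sol}) too, so $[V+Y,\xi]=\mu\xi$ and $[Y,\xi]=0$. The lemma is proved.\\

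Assume now that $M$ is complete and $\mu\neq0$. Let $\sigma_s$ be the Reeb flow, and set $\tau=-\eta(V)/\mu$. From $\Lie_\xi\eta=0$ and (\ref{act}) we get $\xi\tau=1$ and $\Lie_\xi V=-\mu\xi$. These integrate to
\begin{equation}\label{flow}
\tau\circ\sigma_s=\tau+s,\qquad (\sigma_s)_*V=V+\mu s\,\xi .
\end{equation}
The following lemma is the main step.

\begin{lemma}
A complete non-Einstein $K$-contact Ricci soliton is not shrinking.
\end{lemma}

\noindent
\textbf{Proof: }Let $P_t$ be the semigroup of $L=\Delta-V$. By (\ref{sol}), estimate (\ref{BE}) holds with $\kappa=-\lambda$. We first show that
\begin{equation}\label{decay}
\lim_{t\to\infty}\sup_MP_tf=0\quad\text{for all } f\in C_c^\infty(M)\text{ with } 0\leq f\leq1 .
\end{equation}
As $\sigma_s$ is an isometry, (\ref{flow}) gives
\[
L(F\circ\sigma_s)=(LF-\mu s\,\xi F)\circ\sigma_s
\]
for each smooth function $F$. Hence $(P_tf)\circ\sigma_{s(t)}$ solves $\partial_tF=LF$ whenever $s'=-\mu s$. By the uniqueness of bounded solutions,
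\[
P_t(f\circ\sigma_s)=(P_tf)\circ\sigma_{se^{-\mu t}} .
\]
The map $\sigma_{se^{-\mu t}}$ moves each point by a distance at most $|s|e^{-\mu t}$. Using (\ref{BE}) and $\lambda-\mu=-2n$, we obtain
\begin{equation}\label{shift}
|P_t(f\circ\sigma_s)-P_tf|\leq|s|\,e^{-2nt}\sup|\nabla f| .
\end{equation}
Fix $s$ greater than the oscillation of $\tau$ on the support of $f$. By (\ref{flow}), the functions $f\circ\sigma_{js}$, $j=1,\dots,m$, have disjoint supports. Their sum is at most 1, and so is its image under $P_t$. Then (\ref{shift}) yields
\[
mP_tf\leq1+m^2s\,e^{-2nt}\sup|\nabla f| .
\]
Letting $t\to\infty$ and then $m\to\infty$ proves (\ref{decay}).

Now suppose $\lambda<0$. Choose $\chi\in C^\infty_c(M)$ with $\chi\geq0$ and $\int_M\chi=1$, and put $C=\int_M|\nabla\chi+\chi V|$. Integration by parts and (\ref{BE}) give, for $t>0$,
\[
\frac{d}{dt}\int_M\chi P_tf=-\int_Mg(\nabla\chi+\chi V,\nabla P_tf)\geq-Ce^{\lambda t}\sup|\nabla f| .
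\]
Since $M$ is complete, there is $f\in C_c^\infty(M)$ with $0\leq f\leq 1$, equal to 1 on the support of $\chi$, and with $C\sup|\nabla f|\leq|\lambda|/2$. Integrating in $t$, we get $\int_M\chi P_tf\geq\frac12$ for all $t$. This contradicts (\ref{decay}), and proves the lemma.\\

\noindent
\textbf{Proof Of Theorem 1: }If $g$ is Einstein, then $M$ is compact and Sasakian, as recalled in Section 2. Otherwise $\mu\neq0$, and Lemma 3 gives $\lambda\geq0$. So $\mu>0$, and (\ref{norm}) forces $\lambda\geq2n+4$. This is part (i).

The formulas in (ii) are contained in (\ref{act}). Since $\xi\tau=1$, the set $N=\tau^{-1}(0)$ is a hypersurface, and by (\ref{flow}) the map $(x,s)\mapsto\sigma_s(x)$ is a diffeomorphism $N\times\mathbb R\to M$. Thus $N$ is the orbit space of $\xi$, and carries the almost Kaehler structure $(g^T,J)$. The projection $\pi:M\to N$ is a Riemannian submersion, so $g^T$ is complete. This proves (ii).

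In (iii), condition (e) implies (c) and (d), each of these implies (b), and (b) implies (a) by (\ref{norm}). It remains to deduce (e) from (a), for which we use Kobayashi's classical argument on homotheties \cite{Kob}. Under (a), the operator $S$ in the proof of Lemma 2 vanishes. So $\Lie_Vg=-\mu(g+\eta\otimes\eta)$ and $\Lie_V\varphi=0$. By (\ref{act}), $V$ projects to a field $\bar V$ on $N$ with
\[
\Lie_{\bar V}g^T=-\mu g^T,\qquad \Lie_{\bar V}J=0 .
\]
In particular $\bar V|\bar V|^2=-\mu|\bar V|^2$. The integral curves of $\bar V$ therefore have finite length on bounded time intervals, and its flow $\psi_t$ exists for all $t$. As $\psi_t^*g^T=e^{-\mu t}g^T$, the map $\psi_1$ is a contraction. It has a fixed point $o$, and its iterates $\psi_j$ converge to $o$ uniformly on compact sets. For the curvature $R^T$ and the connection $\nabla^T$ of $g^T$, scaling gives
\[
|R^T|(x)=e^{-\mu j}|R^T|(\psi_jx),\qquad |\nabla^TJ|(x)=e^{-\mu j/2}|\nabla^TJ|(\psi_jx).
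\]
Letting $j\to\infty$ shows that $N$ is flat and Kaehler. Every loop is carried into a coordinate ball about $o$ by one of the diffeomorphisms $\psi_j$, so $N$ is simply connected. Hence $N=\mathbb C^n$.

We may now regard both $M$ and $\mathcal H^{2n+1}$ as $\mathbb C^n\times\mathbb R$, with Reeb field $\partial/\partial s$ and contact forms $\eta=ds+\alpha$ and $\eta_0=ds+\alpha_0$. Here $\alpha,\alpha_0$ are 1-forms on $\mathbb C^n$, and $d\alpha=d\alpha_0$ by (\ref{cm}). Write $\alpha-\alpha_0=dF$. The diffeomorphism $(x,s)\mapsto(x,s+F(x))$ pulls $\eta_0$ back to $\eta$ and induces the identity of $\mathbb C^n$. It therefore identifies all the structure tensors, which finishes the proof.\\

\noindent
\textbf{Proof Of Theorem 2: }The isometry group of $M$ acts properly, and one Reeb orbit is relatively compact. So the closure $T$ of the Reeb flow in the isometry group is compact. Average over $T$ with its Haar probability measure:
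\[
V_0=\int_Ta^*V\,da,\qquad \lambda_0=\int_T\lambda\circ a\,da .
\]
As $T$ preserves $g$ and $Ric$, the pair $(V_0,\lambda_0)$ satisfies (\ref{sol}). Moreover $[V_0,\xi]=0$, so $(\Lie_{V_0}g)(\xi,\xi)=0$. Evaluating (\ref{sol}) on $(\xi,\xi)$, we find that $\lambda_0$ is the constant $-2n$. By Lemma 2, $g$ is Einstein, and hence $M$ is compact and Sasakian.

The original equation now reads $\Lie_Vg=-2(\lambda+2n)g$. A compact Einstein manifold of dimension $>2$ with a non-homothetic conformal vector field is a round sphere (Yano and Nagano \cite{YN}). This applies when $\lambda$ is not constant, and the radius is 1 because $Ric=2ng$.\\

\noindent
\textbf{Proof Of Theorem 3: }A homogeneous metric is complete, so $\lambda>0$ by Theorem 1. By (A), we may take $(M,g)$ to be a solvsoliton, with Lie algebra $\mathfrak s$ and nilradical $\mathfrak n$. Since $r$ determines the soliton constant by (\ref{anti}), the derivation in question is $D=Q+\lambda I$.

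Right-invariant fields are Killing, so they commute with $\xi$ by Lemma 2. Hence $\xi$ is left-invariant, and so are $\eta$ and $\varphi=-\nabla\xi$. A derivation of a solvable Lie algebra takes values in the nilradical, so $\xi=\mu^{-1}D\xi\in\mathfrak n$ and $\ad\xi$ is nilpotent. It is also skew-symmetric, as $\xi$ is Killing. Thus $\xi$ is central.

Let $A\perp\mathfrak n$. By (B), the operator $\ad A$ has the same kernel as its transpose, so $(\ad A)^t\xi=0$. This says that $2d\eta(A,X)=-\eta([A,X])=0$ for all $X\in\mathfrak s$. Then $A$ is a multiple of $\xi\in\mathfrak n$, and so $A=0$. Hence $\mathfrak s=\mathfrak n$, which is the first assertion.

Let $n=2$. By (\ref{nil}) and (\ref{cm}), the Ricci operator of $\mathfrak n/\mathbb R\xi\cong\xi^\perp$ is the restriction of $Q+2I$. So this quotient is a nilsoliton with derivation $D|_{\xi^\perp}$. By (\ref{D}), $\varphi$ interchanges the eigenspaces of $D|_{\xi^\perp}$ for $d$ and $\mu-d$. This excludes the type $(2,2,3,4)$ in (C). The type $(1,1,1,1)$ gives $\mathcal H^5$, by Theorem 1.

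In the remaining case there is an orthonormal basis $X_1,X_2,Y_2,Y_1,\xi$, with $Y_i=\varphi X_i$, on which $D$ has eigenvalues $d,2d,3d,4d,5d$. The only brackets that can be non-zero are then
\begin{equation}\label{five}
[X_1,X_2]=aY_2,\qquad [X_1,Y_2]=bY_1,\qquad [X_1,Y_1]=[X_2,Y_2]=2\xi .
\end{equation}
By (\ref{nil}), $Q$ is diagonal in this basis, with entries
\begin{equation}\label{eig}
-2-\tfrac{a^2+b^2}{2},\quad -2-\tfrac{a^2}{2},\quad -2+\tfrac{a^2-b^2}{2},\quad -2+\tfrac{b^2}{2},\quad 4 .
\end{equation}
These must form an arithmetic progression, which happens exactly when $a^2=b^2=6$. Changing the signs of the pairs $(X_i,Y_i)$, we arrange $a=b=\sqrt6$. Example 1 below shows that this case occurs, with $\lambda=11$, and so concludes the proof.

\section{Explicit Examples}
The examples of this section prove Theorem 4. Each is a nilpotent Lie algebra with an orthonormal basis $X_1,\dots,X_n,Y_1,\dots,Y_n,\xi$ such that $\xi$ is central and $\eta=g(\xi,\cdot)$ satisfies
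\[
\eta([X_i,Y_j])=2\delta_{ij},\qquad \eta([X_i,X_j])=\eta([Y_i,Y_j])=0 .
\]
These are central extensions of symplectic Lie algebras, a familiar source of contact groups (see \cite{Diatta}). Setting $\varphi X_i=Y_i$, $\varphi Y_i=-X_i$ and $\varphi\xi=0$, we get (\ref{cm}), and $\xi$ is Killing because it is central. So the simply connected group is a complete $K$-contact manifold. It suffices to check that $Q+\lambda I$ is a derivation for some $\lambda>2n+4$, since (\ref{norm}) then shows that the structure is neither Sasakian nor $\eta$-Einstein.\\

\noindent
\textbf{Example 1 ($n=2$): }Take (\ref{five}) with $a=b=\sqrt6$. The brackets respect the weights $1,2,3,4,5$ of $X_1,X_2,Y_2,Y_1,\xi$. The Jacobi identity holds because three distinct basis vectors have total weight greater than 5. By (\ref{eig}),
\[
Q=\operatorname{diag}(-8,-5,-2,1,4),\qquad Q+11I=3\operatorname{diag}(1,2,3,4,5).
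\]
The latter is a derivation, so $\lambda=11>8$. As a Riemannian metric, this nilsoliton belongs to Lauret's classification in dimension 5 \cite{L02}. The point here is that, at this scale, it is $K$-contact.\\

\noindent
\textbf{Example 2 ($n\geq3$): }Let $A=(a_{ij})$ be an orthogonal $n\times n$ matrix with $a_{ij}a_{ji}=0$ for all $i,j$. The permutation matrix of an $n$-cycle is one such. With $c=\sqrt{n+1}$, define $\mathfrak n_A$ by
\[
[X_i,X_j]=c\,(a_{ij}Y_i-a_{ji}Y_j),\qquad [X_i,Y_j]=2\delta_{ij}\xi,
\]
the other brackets being zero. These respect the weights $1,2,3$ of $\mathcal X=\operatorname{span}(X_i)$, $\mathcal Y=\operatorname{span}(Y_i)$ and $\mathbb R\xi$. The Jacobi identity need only be checked on distinct $X_i,X_j,X_l$, and there each term vanishes. The conditions on $A$ give
\[
\sum_lg([X_i,X_l],[X_j,X_l])=c^2\Big(\delta_{ij}\sum_la_{il}^2+\sum_la_{li}a_{lj}\Big)=2c^2\delta_{ij}
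\]
and
\[
\sum_{l,m}g([X_l,X_m],Y_i)\,g([X_l,X_m],Y_j)=2c^2(\delta_{ij}-a_{ij}a_{ji})=2c^2\delta_{ij}.
\]
In (\ref{nil}), vectors of different weights are $Ric$-orthogonal. Hence $Q$ acts on $\mathcal X$, $\mathcal Y$ and $\mathbb R\xi$ as $-c^2-2$, $\frac{c^2}{2}-2$ and $2n$ respectively. For
\[
\lambda=\frac{5n+9}{2}>2n+4,
\]
the operator $Q+\lambda I$ is $\frac32(n+1)$ times the weight, and so is a derivation.\\

\noindent
\textbf{Example 3 (families): }Let $n=3k$ with $k\geq2$. Divide the indices into three blocks $I_p$, $p\in\mathbb Z/3$, of size $k$, and let $\mathcal X_p$ be the span of the $X_i$ with $i\in I_p$. Let the $I_p\times I_{p+1}$ block of $A$ be an orthogonal matrix $A_p$ with no zero entry, and let all other blocks vanish. Then $A$ is as in Example 2. The triples $(A_1,A_2,A_3)$ fill a non-empty open subset of $O(k)^3$, of dimension $3k(k-1)/2$.

By Wilson \cite{Wilson}, two simply connected nilpotent groups with left-invariant metrics are isometric only if their Lie algebras are isometrically isomorphic. Such an isomorphism $\mathfrak n_A\to\mathfrak n_{A'}$ preserves the Ricci eigenspaces $\mathcal X$ and $\mathcal Y$. To $y=\sum t_iY_i$ we attach the 2-form
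\[
\theta_y=g([\cdot,\cdot],y)=c\sum_it_i\,X_i\wedge Z_i\quad\text{on }\mathcal X,\qquad Z_i=\sum_ja_{ij}X_j,
\]
where vectors and covectors are identified by $g$. For $i\in I_p$, the $Z_i$ form an orthonormal basis of $\mathcal X_{p+1}$. We claim that $\theta_y$ has rank 2 exactly when a single $t_i$ is non-zero.

If two non-zero $t_i$ have indices in the same block $I_p$, then the restriction of $\theta_y$ to $\mathcal X_p\oplus\mathcal X_{p+1}$ already has rank at least 4. Otherwise, among the vectors $X_i,Z_i$ with $t_i\neq0$, each $\mathcal X_p$ contains at most one $X_i$ and one $Z_j$. These are independent, since $Z_j$ has $k\geq2$ non-zero coordinates. So the rank is twice the number of non-zero $t_i$, and the claim follows.

The isomorphism therefore permutes the $Y_i$ up to sign. It permutes the $X_i$ in the same way up to sign, because $\pm X_i$ are the only unit vectors of $\mathcal X$ commuting with all $Y_j$, $j\neq i$. Thus $A'$ arises from $A$ by a permutation of the indices and changes of sign of the entries. This leaves finitely many possibilities for $A'$, and proves Theorem 4.

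\begin{remark}
Without completeness, (d) does not imply (e) in Theorem 1, even locally. Let $(C,h)$ be a non-flat Ricci-flat Kaehler cone of real dimension $2n$, without its vertex. Let $E$ be its Euler field, and write its Kaehler form as $d\alpha$ with $\Lie_E\alpha=2\alpha$. On $C\times\mathbb R$, the tensors $\eta=dz+\alpha$ and $g=h+\eta\otimes\eta$ define a Sasakian structure with the Ricci tensor (\ref{null}). The field $V=-2(n+1)(E+2z\,\partial/\partial z)$ satisfies $\Lie_Vg=-4(n+1)(g+\eta\otimes\eta)$, so (\ref{sol}) holds with $\lambda=2n+4$. But the transverse metric is not flat.
\end{remark}

\begin{remark}
We leave two questions open: whether an incomplete $K$-contact Ricci soliton can have $\lambda<-2n$, and whether every complete one with $\lambda>2n+4$ is homogeneous.
\end{remark}

\end{document}
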